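\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention}{Notations}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\title{On Hermitian Ricci-flat ALE 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of two statements:
\begin{itemize}
\item Up to scaling, the reversed Eguchi--Hanson metric is the only Hermitian non-K\"ahler ALE gravitational instanton. M.~Li proved this for structure groups in $SU(2)$ and conjectured it in general.
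\item Li's correspondence holds between these instantons and the compact Bach-flat K\"ahler orbifolds whose scalar curvature is positive except for a zero at the unique orbifold point.
\end{itemize}
The argument uses the circle action of the extremal Killing field, Stokes' theorem and the maximum principle. It needs neither a removable singularity theorem nor a classification of algebraic surfaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bando--Kasue--Nakajima \cite{bkn} conjectured that a Ricci-flat ALE 4-manifold is always self-dual or anti-self-dual. A natural test of their conjecture is the following.

\begin{question}
Which Ricci-flat ALE 4-manifolds are Hermitian without being K\"ahler?
\end{question}

We use the terminology of Li \cite{li}.

\begin{definition}
An \emph{ALE gravitational instanton} is a complete connected Ricci-flat 4-manifold $(M,h)$ which, outside a compact set, is identified with $\{r>R\}\subset\mathbb R^4/\Upsilon$ in such a way that
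\[
\partial^k(h-h_E)=O(r^{-\tau-k})\qquad\text{for all }k\ge0.
\]
Here $h_E$ is the Euclidean metric, $\tau>0$ is the \emph{order}, and $\Upsilon\subset SO(4)$ is a finite group acting freely on $S^3$. The instanton is \emph{Hermitian non-K\"ahler} if it is equipped with an integrable orthogonal complex structure $J$, and $W^+\not\equiv0$ in the orientation of $J$. These are the Hermitian metrics of Type II in \cite{li}.
\end{definition}

\begin{definition}
A \emph{special Bach-flat K\"ahler orbifold} is a compact connected Bach-flat K\"ahler orbifold $(\widehat M,\widehat g)$ of complex dimension 2 with a single orbifold point $q$, such that $s_{\widehat g}(q)=0$ and $s_{\widehat g}>0$ elsewhere.
\end{definition}

Put $\lambda=2\sqrt6\,|W^+|_h$. We prove the following two theorems.

\begin{theorem}\label{main:classification}
Every Hermitian non-K\"ahler ALE gravitational instanton is, up to scaling, the Eguchi--Hanson metric with reversed orientation.
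\end{theorem}

\begin{theorem}\label{main:correspondence}
Completing $(M,\lambda^{2/3}h)$ gives a bijection from Hermitian non-K\"ahler ALE gravitational instantons to special Bach-flat K\"ahler orbifolds. Its inverse sends $(\widehat M,\widehat g)$ to $(\widehat M\setminus\{q\},s_{\widehat g}^{-2}\widehat g)$. The end of $M$ is biholomorphic to $\mathbb B^*/\Gamma$, where $\mathbb B^*\subset\mathbb C^2$ is the punctured ball and $\Gamma\subset U(2)$. In fact $\Gamma=\{\pm1\}$.
\end{theorem}

The group $\Gamma$ is called the \emph{structure group}. The main results of \cite{li} are the correspondence, with $\Gamma\subset U(2)$, and the case $\Gamma\subset SU(2)$ of Theorem \ref{main:classification}. The general case is stated there as a conjecture. Li first compactifies $M$ by a singularity removal argument and shows that the result is a log del Pezzo surface. He then lists the possible surfaces and excludes fourteen candidates by computing Futaki invariants.

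We reverse the order. The classification is carried out on $M$ itself, and the compactification is then read off from the explicit metric. The steps are these.
\begin{itemize}
\item The K\"ahler metric in the conformal class is $g=u^2h$, where $u$ is a multiple of $\lambda^{1/3}$. After scaling $h$, the function $u$ is the moment map of an effective circle action. At a fixed point with weights $[a,b]$, scalar-flatness of $h$ says that
\[
u^2=a+b.
\]
Thus all critical values of $u$ are square roots of positive integers (Section \ref{sec:field}).
\item Suppose that the maximum of $u$ is isolated. Then the Duistermaat--Heckman function of $u$ is concave, and comparing its graph with a triangle gives $\max u\le2$. The values $\sqrt2$, $\sqrt3$ and $2$ are excluded in a few lines (Section \ref{sec:area}).
\item Otherwise the fixed set is a single surface. The maximum principle then gives $|du|_g^2=u-u^3$, and this determines the metric (Section \ref{sec:classification}).
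\end{itemize}

The closest work after \cite{li} is that of Araneda--Lucietti \cite{al}. They proved Theorem \ref{main:classification} for toric metrics, adapting the ALF classification of Biquard--Gauduchon \cite{bg}. Li \cite{li2} classified the Hermitian non-K\"ahler instantons with non-Euclidean volume growth. To our knowledge the general ALE case was still open; see \cite{aa}.

Several of our tools are borrowed. The use of the extremal Killing field on an ALE space, and the construction of the inverse map in Theorem \ref{main:correspondence}, come from \cite{li}. The piecewise linear function of Section \ref{sec:area} is that of Duistermaat--Heckman \cite{dh}. It was applied to extremal metrics by LeBrun--Simanca \cite{ls} and in \cite{li}. The uniqueness of the local maximum of a moment map is Atiyah's argument \cite{atiyah}, and following isotropy groups along gradient lines is standard for Hamiltonian circle actions \cite{karshon}. Ernst potentials and the maximum principle appear in the uniqueness theorems of Mars--Simon \cite{ms} and Aksteiner et al.\ \cite{aadns}.

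\begin{convention}\
\begin{itemize}
\item We write $s_g$ for the scalar curvature of $g$, and $\Delta=\operatorname{div}\nabla$. A superscript $0$ denotes the trace-free part.
\item On a K\"ahler surface, $\omega=g(J\cdot,\cdot)$ and $d^cf=-df\circ J$. The trace $\Lambda$ satisfies $\Lambda\omega=2$, $\Lambda dd^cf=\Delta_gf$ and $\Lambda(df\wedge d^cf)=|df|_g^2$.
\item Two-forms are normed so that $|\omega|_g^2=2$.
\end{itemize}
\end{convention}

\section{Preliminary results}

We quote three classical results.

\begin{proposition}[Goldberg--Sachs, Derdzi\'nski \cite{ag,derdzinski}]\label{prop:d1}
Let $(M,h,J)$ be a connected Hermitian Einstein 4-manifold with $W^+\not\equiv0$. Then $\lambda$ has no zeros, and $\lambda^{2/3}h$ is a Bach-flat K\"ahler metric on $(M,J)$ with scalar curvature $\pm\lambda^{1/3}$.
\end{proposition}

\begin{proposition}[Derdzi\'nski \cite{derdzinski}; see also \cite{lebrun20}]\label{prop:d2}
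A K\"ahler surface with scalar curvature $s$ has $2\sqrt6\,|W^+|=|s|$. If it is Bach-flat, then $J\nabla s$ is a real holomorphic Killing field and $s\Ric^0+2\Hess^0s=0$.
\end{proposition}

\begin{theorem}[Bando--Kasue--Nakajima \cite{bkn}]\label{thm:bkn}
A complete Ricci-flat 4-manifold with Euclidean volume growth and $\int|Rm|^2<\infty$ is ALE of order $4$.
\end{theorem}

From now until Section \ref{subsec:correspondence}, $(M,h,J)$ is a Hermitian non-K\"ahler ALE gravitational instanton. Set
\[
u=(\lambda/12)^{1/3},\qquad z=1/u,\qquad g=u^2h,\qquad K=J\nabla_gu=-J\nabla_hz,\qquad Q=|K|_g^2=|du|_g^2 .
\]
Then $g$ is K\"ahler with $s_g=\pm12u$. The field $K$ is Killing for $g$ and preserves $u$, so it is also Killing for $h$. It satisfies $\iota_K\omega=-du$. By Theorem \ref{thm:bkn} the curvature of $h$ is $O(r^{-6})$, so
\begin{equation}\label{eq:decay}
0<u\le Cr^{-2}\quad\text{on the end.}
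\end{equation}

\begin{lemma}\label{lem:basic}
We have $s_g=12u$ and
\begin{equation}\label{eq:lap}
\Delta_hu=-2u^4,\qquad \Delta_gu=\frac{2Q}{u}-2u^2 .
\end{equation}
The one-form $\xi=h(K,\cdot)$ satisfies $(d\xi)^+=-\omega$.
\end{lemma}

\begin{proof}
Since $h$ is scalar-flat, $-6\Delta_hu=s_gu^3=\pm12u^4$. By \eqref{eq:decay}, $u$ attains its maximum, and this forces the plus sign. The second equation in \eqref{eq:lap} is the first one rewritten for $g$. Finally $\xi=u^{-2}d^cu$, so $d\xi$ has type $(1,1)$ and $\Lambda d\xi=u^{-2}(\Delta_gu-2Q/u)=-2$.
\end{proof}

We also recall Calabi's ansatz (see for instance \cite{lebrun91}). Let $(S,g_S)$ be an oriented surface, and let $\theta$ be a connection form on a circle bundle $P\to S$ whose curvature $d\theta$ is the area form. For a positive function $Q$ of a variable $u>0$, the metric
\begin{equation}\label{eq:calabi}
g=\frac{du^2}{Q}+Q\,\theta^2+u\,g_S
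\end{equation}
is K\"ahler with $\omega=d(u\theta)$. Its Ricci form is that of $g_S$ minus $\frac12dd^c\log(uQ)$, and $\Delta_gf(u)=u^{-1}(uQf')'$. Hence
\begin{equation}\label{eq:calabiscal}
u\,s_g=s_{g_S}-(uQ)''.
\end{equation}

\begin{example}[Eguchi--Hanson]\label{ex:eh}
In \eqref{eq:calabi} let $S$ be the unit sphere, so that $P=S^3/\{\pm1\}$, and let $Q=u-u^3$ with $0<u<1$. Then $s_g=12u$. The substitution $u=4/r^2$ gives
\[
h=u^{-2}g=\frac{dr^2}{1-(2/r)^4}+\frac{r^2}{4}\Big(\big(1-(2/r)^4\big)\theta^2+g_S\Big).
\]
This is the Eguchi--Hanson metric \cite{eh}, which is completed by a 2-sphere at $r=2$. Since $s_g\ne0$, we have $W^+\neq0$, so the complex orientation is opposite to the hyperk\"ahler one.

To examine $u=0$, note that $g_0=du^2/u+u(\theta^2+g_S)$ is the flat metric on $(\mathbb C^2\setminus\{0\})/\{\pm1\}$, with $u=|\zeta|^2/4$ for $\zeta\in\mathbb C^2$. Both $u$ and $u\theta$ have polynomial coefficients in the real linear coordinates of $\mathbb C^2$, and $\omega=d(u\theta)$ is the flat K\"ahler form. Moreover
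\[
g=g_0+\frac{u}{1-u^2}\,du^2-u\,(u\theta)^2 .
\]
Thus $g$ and $\omega$, and therefore $J$, extend smoothly over the origin of $\mathbb C^2$. By continuity the extension is K\"ahler and Bach-flat, with scalar curvature $12u$. Adding the point $q=\{u=0\}$ therefore produces a special Bach-flat K\"ahler orbifold. Taking the odd parts of holomorphic coordinates at the origin shows that a punctured neighborhood of $q$ is biholomorphic to $\mathbb B^*/\{\pm1\}$.
\end{example}

\section{The Killing field and its weights}\label{sec:field}

\subsection{Behavior at infinity}

\begin{proposition}\label{prop:infinity}
There is a constant $w>0$ such that $Q/u\to2w$ at infinity and the flow of $K$ at time $2\pi/w$ is the identity of $M$.
\end{proposition}

\begin{proof}
We use ALE coordinates of order 4, lifted to the exterior of a ball in $\mathbb R^4$. The identity $\nabla_h^2K=Rm*K$ for Killing fields gives
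\[
|\partial^2K|\le C\big(r^{-6}|K|+r^{-5}|\partial K|\big).
\]
By Gronwall's inequality along radial lines, $\partial K$ is bounded. Hence $\partial^2K=O(r^{-5})$, and two integrations give a constant matrix $A$ and a constant vector $v$ with
\begin{equation}\label{eq:K}
\partial K=A+O(r^{-4}),\qquad K=Ax+v+O(r^{-3}).
\end{equation}
The Killing equation makes $A$ skew. Since $|(d\xi)^+|_h=\sqrt2\,u^2\to0$, it is anti-self-dual, and so $A^2=-w^2\,\mathrm{Id}$ for some $w\ge0$. Therefore
\[
|dz|_h=|K|_h=wr+O(1).
\]
As $z\ge r^2/C$ by \eqref{eq:decay}, we must have $w>0$.

Integrating along radial lines gives $z\le(w/2+o(1))r^2$. For the reverse inequality, follow the downward gradient line of $z$. Since $z>0$ and $|dz|_h\geq1$ far out, this line reaches any fixed large sphere after finite length. Along it, $z$ drops at rate $(w+o(1))r$, while $r$ changes at rate at most $1+o(1)$. Thus $z=(w/2+o(1))r^2$, and $Q/u=|dz|_h^2/z\to2w$.

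Let $\phi$ be the flow of $K$ at time $2\pi/w$. The flow of $Ax+v$ has period $2\pi/w$, so \eqref{eq:K} gives $\phi(x)-x\to0$ at infinity. Take any $p\in M$ and a geodesic ray $\gamma$ starting at $p$. For large $t$ put $\delta(t)=\phi(\gamma(t))-\gamma(t)$, in the lifted coordinates. Both curves are unit speed geodesics, and subtracting their equations gives
\[
|\delta''|\le Ct^{-5}\big(|\delta|+|\delta'|\big).
\]
In particular $\delta'$ has a limit, which is zero because $\delta\to0$. Let $\mu(T)=\sup_{t\ge T}(|\delta|+|\delta'|)$. Integrating twice from infinity gives $\mu(T)\le CT^{-3}\mu(T)$, so $\delta(t)=0$ for large $t$. The two geodesics therefore coincide, and $\phi(p)=p$.
\end{proof}

Replacing $h$ by $c^2h$ multiplies $K$ by $c^{-4/3}$. \emph{We now scale $h$ so that the minimal period of the flow of $K$ is $2\pi$.} Then $K$ generates an effective circle action. Since $2\pi/w$ is also a period,
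\begin{equation}\label{eq:w}
w\le1 .
\end{equation}

\subsection{Weights at fixed points}

The fixed points of the action are the critical points of $u$. They form a compact submanifold, and near each of them the action is linear in exponential coordinates. At a fixed point $x$, the generator of the action on $T_xM\cong\mathbb C^2$ is $\nabla_gK=J\circ\Hess_gu$. So $u$ is a Morse--Bott function, and $-\Hess_gu$ is a Hermitian matrix whose eigenvalues $a\ge b$ are integers. They are coprime because the action is effective. We call $[a,b]$ the \emph{weights} at $x$.

At $x$ we have $\Delta_gu=-2(a+b)$ and $Q=0$. Hence \eqref{eq:lap} gives the key relation
\begin{equation}\label{eq:key}
u(x)^2=a+b .
\end{equation}
In particular, every critical value of $u$ is at least $1$. Write $u_0=\max u$.

\begin{proposition}\label{prop:cases}
One of the following holds.
\begin{enumerate}
\item[(i)] The fixed set is a connected surface $\Sigma$ with weights $[1,0]$, and $u_0=1$.
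\item[(ii)] The fixed set is finite. It consists of one maximum $x_0$, with weights $[a,b]$ where $a\ge b>0$, and of saddle points $x_j$, $j\geq1$, with weights $[m_j,-n_j]$ where $m_j>n_j>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:key}, $a+b>0$ at each fixed point. So each fixed component is an isolated local maximum ($b>0$), a surface of local maxima ($b=0$), or an isolated saddle ($b<0$). The proper Morse--Bott function $z>0$ has index $0$, $0$ and $2$ at these, respectively. Attaching 2-handles does not merge components of a sublevel set. Since $M$ is connected, there is exactly one component of local maxima of $u$.

If this component is a point, we are in case (ii). If it is a surface, its weights are $[1,0]$ by coprimality, so $u_0=1$. There is then no other fixed point, because no critical value is less than $1$.
\end{proof}

\section{The area function and isolated fixed points}\label{sec:area}

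Where $K\neq0$, put $\theta=g(K,\cdot)/Q=d^cu/Q$ and $\omega'=\omega-du\wedge\theta$. Both $d\theta$ and $\omega'$ are annihilated by $\iota_K$, and the volume form of $g$ is $du\wedge\theta\wedge\omega$. For a regular value $t\in(0,u_0)$ define
\[
V(t)=\int_{\{u=t\}}\frac{dA_g}{|du|_g}=\int_{\{u=t\}}\theta\wedge\omega ,
\]
where the level set is oriented by the normal $\nabla u$. This is $2\pi$ times the area of the symplectic quotient.

For each constant $t$, the three-form
\[
\eta_t=\theta\wedge\big(\omega+(t-u)\,d\theta\big)
\]
is closed. Indeed, $d\eta_t=d\theta\wedge\omega'+(t-u)\,d\theta\wedge d\theta$ is a four-form annihilated by $\iota_K$. Note also that $V(t)=\int_{\{u=t\}}\eta_t$.

\begin{lemma}\label{lem:area}
There is a constant $\kappa>0$ such that
\[
V(t)=\kappa t\quad\text{for }0<t<1,\qquad\text{and}\qquad\int_0^{u_0}V(t)\,dt=w\kappa .
\]
\end{lemma}

\begin{proof}
The volume $\Vol_g(M)=\int_Mu^4\,dv_h$ is finite by \eqref{eq:decay}, and it equals $\int_0^{u_0}V$ by the coarea formula. Put $\kappa=\Vol_g(M)/w$. Integrating $\Delta_hu=-2u^4$ over the compact set $\{u\ge t\}$ gives
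\[
2\Vol_g\{u\ge t\}=\int_{\{u=t\}}|du|_h\,dA_h=\frac1t\int_{\{u=t\}}\frac{Q}{u}\,\frac{dA_g}{|du|_g}.
\]
Since $Q/u\to2w$ at infinity, we get $V(t)/t\to\kappa$ as $t\to0$.

There are no critical values below $1$. So for $0<t<t'<1$, Stokes' theorem gives $V(t)=\int_{\{u=t'\}}\eta_t$, which is affine in $t$. Hence $V(t)=\kappa t$ on $(0,1)$.
\end{proof}

\begin{proposition}\label{prop:nonuts}
Case (ii) of Proposition \ref{prop:cases} does not occur.
\end{proposition}

\begin{proof}
Suppose that it does, and write $u_j=u(x_j)$. Let $x$ be a fixed point with weights $[\alpha,\beta]$. The integral of $\eta_t$ over a sphere shrinking to $x$ tends to $(t-u(x))\int_{S^3}\theta\wedge d\theta$, computed for the linear action on $T_xM$. The last integral is $4\pi^2/(\alpha\beta)$. Apply Stokes' theorem on $\{u\ge t\}$ with small balls around the fixed points removed. This gives the Duistermaat--Heckman formula
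\begin{equation}\label{eq:dh}
\frac{V(t)}{4\pi^2}=\frac{u_0-t}{ab}-\sum_{j\ge1}\frac{\max(u_j-t,0)}{m_jn_j}.
\end{equation}
Thus $V$ extends to a continuous concave function on $[0,u_0]$. It vanishes at $u_0$ and has a corner at each $u_j$, $j\geq 1$. By Lemma \ref{lem:area} it also vanishes at $0$, that is,
\begin{equation}\label{eq:balance}
\frac{u_0}{ab}=\sum_{j\ge1}\frac{u_j}{m_jn_j}.
\end{equation}

We have $u_0^2=a+b\ge2$ and $V(1)=\kappa$. By concavity, the region under the graph of $V$ contains the triangle with vertices $(0,0)$, $(1,\kappa)$ and $(u_0,0)$. Lemma \ref{lem:area} and \eqref{eq:w} now give
\begin{equation}\label{eq:triangle}
\frac{\kappa u_0}{2}\le\int_0^{u_0}V(t)\,dt=w\kappa\le\kappa .
\end{equation}
Hence $u_0^2\in\{2,3,4\}$.

By \eqref{eq:key} and \eqref{eq:balance}, $u_0$ is a rational linear combination of square roots of positive integers smaller than $u_0^2$. Since $\sqrt2\notin\mathbb Q$ and $\sqrt3\notin\mathbb Q(\sqrt2)$, we conclude that $u_0=2$. Then $[a,b]=[3,1]$ by coprimality. Moreover, equality holds in \eqref{eq:triangle}, so the only corner of $V$ is at $t=1$. Every saddle therefore has $u_j=1$ and $m_j=n_j+1$, and \eqref{eq:balance} reads
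\begin{equation}\label{eq:last}
\frac23=\sum_{j\ge1}\frac1{n_j(n_j+1)} .
\end{equation}

The gradient flow of $u$ commutes with the circle action, so it preserves stabilizers. Suppose that $n_j\geq 2$. The axis of weight $-n_j$ at $x_j$ is locally the fixed set of $\mathbb Z_{n_j}$, and it is swept out by upward gradient lines leaving $x_j$. These lines have stabilizer $\mathbb Z_{n_j}$. They must end at $x_0$, the only critical point with $u>1$. Near $x_0$, the points other than $x_0$ with nontrivial stabilizer are those on the axis of weight $3$, which consists of a single circle orbit of gradient lines. Hence $n_j=3$, and this can happen for at most one $j$.

All other saddles have $n_j=1$. So the right side of \eqref{eq:last} lies in $\frac12\mathbb Z$ or in $\frac1{12}+\frac12\mathbb Z$. Neither set contains $\frac23$, a contradiction.
\end{proof}

\section{The classification and the correspondence}\label{sec:classification}

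\subsection{The case of a fixed surface}

We now know that the fixed set is a connected surface $\Sigma$ and that $u_0=1$. Lemma \ref{lem:area} then gives $\kappa/2=w\kappa$, so $w=1/2$.

\begin{proposition}\label{prop:Q}
We have $Q=u-u^3$ on $M$.
\end{proposition}

\begin{proof}
In this proof all norms and Laplacians are those of $h$. Consider the Ernst potential $E=|K|^2+u$ and the function
\[
\psi=\frac Ez=\frac Qu+u^2 .
\]
By Lemma \ref{lem:basic}, the two-form $F=d\xi+\omega$ is anti-self-dual. Since $\iota_Kd\xi=-d|K|^2$, we have $\iota_KF=-dE$. It follows that $|dE|^2=\frac12|F|^2|K|^2=\frac12|F|^2|dz|^2$.

Bochner's formula for a Killing field on a Ricci-flat manifold gives
\[
\Delta|K|^2=2|\nabla K|^2=|d\xi|^2=2u^4+|F|^2 .
\]
Together with $\Delta u=-2u^4$, this shows that on $M\setminus\Sigma$
\[
\Delta E=|F|^2=\frac{2|dE|^2}{|dz|^2},\qquad \Delta z=2u|dz|^2+2u^2=2\psi .
\]
Substitute $E=z\psi$ in the first equation and use the second. The terms $2\psi^2$ on the two sides cancel, leaving
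\[
z\,\Delta\psi=\Big\langle\frac{4z\psi\,dz+2z^2\,d\psi}{|dz|^2}-2\,dz,\ d\psi\Big\rangle .
\]
So $\psi$ obeys the strong maximum and minimum principles on the connected manifold $M\setminus\Sigma$. It equals $1$ on $\Sigma$ and tends to $2w=1$ at infinity. Hence $\psi\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:classification}]
The gradient flow of $u$ identifies $M\setminus\Sigma$ equivariantly with $(0,1)\times P$, where $P$ is a level set of $u$. The circle acts freely near $\Sigma$, away from $\Sigma$ itself, so it acts freely on $P$. Thus $S=P/S^1$ is a closed connected surface.

Since $Q$ is a function of $u$, the form $d\theta=d(d^cu/Q)$ has type $(1,1)$. It is annihilated by $\iota_K$, hence also by $\iota_{JK}$, and so it is a pointwise multiple of $\omega'$. By \eqref{eq:lap} and Proposition \ref{prop:Q},
\[
\Lambda d\theta=\frac{\Delta_gu-Q'}{Q}=\frac{(2-4u^2)-(1-3u^2)}{u-u^3}=\frac1u .
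\]
As $\Lambda\omega'=1$, we obtain $\omega'=u\,d\theta$.

The flows of $K$ and $JK=-\nabla_gu$ preserve $\theta$ and $J$. Therefore $\theta$ is a connection form on $P$, and $d\theta$ and $J$ descend to $S$. There they define a metric $g_S$ with area form $d\theta$. This shows that $g$ has the form \eqref{eq:calabi} with $Q=u-u^3$. Formula \eqref{eq:calabiscal} and $s_g=12u$ give
\[
s_{g_S}=12u^2+(u^2-u^4)''=2 .
\]
So the oriented surface $S$ is the unit sphere. A connection on $S^2$ is determined up to isomorphism by its curvature, and hence $(M\setminus\Sigma,h,J)$ is the metric of Example \ref{ex:eh}. Passing to metric completions finishes the proof.
\end{proof}

\subsection{The correspondence}\label{subsec:correspondence}

\begin{proof}[Proof of Theorem \ref{main:correspondence}]
Let $(M,h)$ be a Hermitian non-K\"ahler ALE gravitational instanton. By Theorem \ref{main:classification} and Example \ref{ex:eh}, the completion of $(M,\lambda^{2/3}h)$ is a special Bach-flat K\"ahler orbifold $(\widehat M,\widehat g)$, and the end of $M$ is biholomorphic to $\mathbb B^*/\{\pm1\}$. Since $s_{\widehat g}=\lambda^{1/3}$, we recover $h$ as $s_{\widehat g}^{-2}\widehat g$.

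For the converse we argue as in \cite{li}. Let $(\widehat M,\widehat g)$ be special Bach-flat K\"ahler. Write $s=s_{\widehat g}$, and put $h=s^{-2}\widehat g$ on $M=\widehat M\setminus\{q\}$. With derivatives taken with respect to $\widehat g$, the conformal change formulas and Proposition \ref{prop:d2} give
\[
\Ric_h^0=\Ric_{\widehat g}^0+2s^{-1}\Hess^0s=0,\qquad s_h=s^3+6s\Delta s-12|ds|^2 .
\]
So $h$ is Einstein and $s_h$ is constant. Both $s$ and $ds$ vanish at the minimum $q$, so $s_h=0$.

Proposition \ref{prop:d2} also gives $\Hess s=c\,\widehat g$ at $q$, for some $c\ge0$. If $c$ were zero, the nonzero Killing field $J\nabla s$ would vanish at $q$ together with its derivative, which is impossible. Hence $s\sim\frac c2\operatorname{dist}(q,\cdot)^2$ with $c>0$, and so $h$ is complete with Euclidean volume growth. Conformal invariance gives $\int|Rm_h|^2=\int|W_{\widehat g}|^2<\infty$. By Theorem \ref{thm:bkn}, $h$ is ALE.

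Finally, $\lambda=2\sqrt6\,s^2|W^+_{\widehat g}|_{\widehat g}=s^3>0$. Thus $h$ is Hermitian non-K\"ahler and $\lambda^{2/3}h=\widehat g$. The two constructions are therefore inverse to each other.
\end{proof}

\end{document}
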